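\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\MS}{\mathbb{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ez}{\varepsilon_0}
\newcommand{\FE}{\mathbf{F}_{\varepsilon_0}}
\newcommand{\FL}{\mathcal{F}_{<\varepsilon_0}}
\newcommand{\too}{\to^{*}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\e}{\mathsf{e}}
\newcommand{\fuel}{\mathsf{fuel}}
\newcommand{\heap}{\mathsf{heap}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\start}{\mathit{start}}
\newcommand{\val}{\mathit{val}}
\newcommand{\acc}{\widehat{q}}

\title{Small Term Reachability for Arbitrary Polynomial Orders\\
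and Non-Fixed Term Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small term reachability problem asks whether a term $s$ can be rewritten with a term rewriting system $R$ to a term of size at most $n$. Baader and Giesl proved that it is N2ExpTime-complete for systems shown terminating with a polynomial order. Their theorem has two hypotheses: the order maps all constants to numbers $\geq 2$, and $R$ is fixed. They asked whether these are needed. We show that the first one is not, and we determine the exact complexity without the second. If $R$ is part of the input, and is only known to admit some polynomial order, then the problem is complete for the fast-growing class $\FE$. In particular, it is neither primitive recursive nor multiply recursive, although each single system has double-exponential derivational complexity. In the same setting, the problem is N2ExpTime-complete for linear polynomial orders and ExpSpace-complete for Knuth-Bendix orders without a unary symbol of weight zero. All lower bounds hold for confluent systems.
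\end{abstract}

\section{Introduction}

A term rewriting system (TRS)~\cite{BN98} can be used to simplify objects that are represented as terms, such as formulas or proofs. One then looks for a small term that is reachable from the given one, whether or not it is a normal form. With the shortening of Description Logic proofs in mind, Baader and Giesl~\cite{BG25} introduced the corresponding decision problem: given a TRS $R$, a term $s$, and a number $n$, is there a term $t$ with $s\too_R t$ and $|t|\leq n$? This \emph{small term reachability problem} is decidable if $R$ terminates, and they classified its complexity by the method that proves termination.

Their central result is that the problem is in N2ExpTime for every TRS shown terminating with a \emph{size compatible} polynomial order, i.e., one that maps all constants to numbers $\geq 2$, and that it is N2ExpTime-hard for some such TRS. Here, as in their other results, $R$ is \emph{fixed}. In their conclusion they ask whether the upper bounds remain true without size compatibility, and whether they remain true if $R$ belongs to the input. We answer both questions for all classes of TRSs for which they determine the complexity. Our contributions are as follows (see Table~\ref{tab}).

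\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
class of TRSs & fixed TRS & TRS in the input\\
\midrule
length-reducing & NP \cite{BG25} & NP (proof of \cite{BG25})\\
KBO without special symbol & PSpace \cite{BG25} & ExpSpace (Theorem~\ref{thm:lin})\\
linear polynomial order & NExpTime (Theorem~\ref{thm:given}) & N2ExpTime (Theorem~\ref{thm:lin})\\
polynomial order & N2ExpTime (Theorem~\ref{thm:given}) & $\FE$ (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Complexity of small term reachability. All bounds are tight. For fixed TRSs and polynomial orders, the lower bounds and the size compatible case are due to~\cite{BG25}.}
\label{tab}
\end{table}

\paragraph*{1.\ Size compatibility is not needed.}
For every polynomial order, the size of a reachable term is polynomially bounded in the value of the start term. Hence the N2ExpTime bound holds for all polynomial orders, and the NExpTime bound for all linear ones. These bounds even hold if $R$ is part of the input, provided that the polynomials are supplied as well.

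\paragraph*{2.\ If only the TRS is supplied, the problem is $\FE$-complete.}
This is our main result. Suppose that the input contains $R$, and we only know that some polynomial order shows its termination. Then the complexity rises from N2ExpTime to the class $\FE$ of~\cite{Sch16}. Thus no algorithm for the problem has a running time bounded by a provably total function of Peano arithmetic. Hardness already holds for confluent TRSs and size compatible orders.

\paragraph*{3.\ Linear polynomial orders and Knuth-Bendix orders cost one exponential.}
For these two classes, putting $R$ into the input raises the complexity from NExpTime to N2ExpTime and from PSpace to ExpSpace, respectively.

\paragraph*{Related work.}
The closest earlier work is~\cite{BG25}, whose reductions we reuse for the lower bounds in Sections~\ref{sec:given} and~\ref{sec:lin}. It builds on the bound $2^{2^{c|s|}}$ of Hofbauer and Lautemann~\cite{HL89} for the length of rewrite sequences, in which $c$ depends on the polynomials. Our main result is in effect about the dependence of $c$ on the size of $R$. The functions computed by fixed TRSs with polynomial orders are studied in~\cite{CL92,BCMT01}. It is undecidable whether a TRS admits a polynomial order~\cite{MM22}, or even a linear one~\cite{MMT24}. So there is no computable bound on the size of the polynomials, and our algorithms cannot simply guess them. Undecidability gives no lower bound for our problem, however, since large polynomials need not come with long rewrite sequences.

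We use several known techniques. Hardy computations yield the lower bound for priority channel systems~\cite{HSS14}, whose verification is also $\FE$-complete, and descending sequences of ordinals have been simulated by TRSs before, e.g., in~\cite{Tou98}. Representing counters by negative powers of two is standard for piecewise affine systems (see, e.g.,~\cite{BBKPT01}). Monniaux~\cite{Mon19} builds a geometric certificate, in his case a polyhedral invariant, from the finitely many points of a halting run. Our treatment of nested multisets follows the residual method of~\cite{Sim88,SS11}. The new difficulty in our lower bound is that a Hardy computation must be carried out by rules that are oriented by polynomials for \emph{all} values of their variables.

\paragraph*{Overview of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:problem} defines the problems. Section~\ref{sec:given} removes size compatibility. Section~\ref{sec:main} proves the main result, and Section~\ref{sec:lin} deals with linear polynomial orders and Knuth-Bendix orders.

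\section{Preliminaries}\label{sec:prelim}

We use the standard notions of term rewriting~\cite{BN98}. All TRSs are finite and nonempty. The size $|t|$ of a term is the number of its positions, and $t|_p$ is the subterm at position $p$. Whenever a TRS $R$ and a start term $s$ are under consideration, we put
\[
N := |s|+\sum_{l\to r\in R}(|l|+|r|)
\]
and restrict the signature to the symbols occurring in $R$ or $s$. There are at most $N$ of them, and their arities sum to at most $N$. A rewrite step multiplies the size of a term by at most $N$ and increases its depth by at most $N$. Logarithms are to base $2$.

\paragraph*{Polynomial orders.}
We adopt the definition of~\cite{BG25}. A \emph{polynomial interpretation} maps every $n$-ary symbol $f$ to a polynomial $P_f\in\N[x_1,\ldots,x_n]$ that depends on all its indeterminates. Constants are mapped to positive integers. By composition, every term $t$ gets a polynomial $P_t$. The induced \emph{polynomial order} shows termination of $R$ if $P_l>P_r$ holds for all rules $l\to r$ and all assignments of positive integers to the variables. It is \emph{linear} if all $P_f$ have degree at most $1$.

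We call $\pi(t):=P_t(1,\ldots,1)$ the \emph{value} of $t$. It decreases in every rewrite step. Let $d_{f,j}\geq 1$ be the degree of $P_f$ in $x_j$, and let $c_f:=\log P_f(1,\ldots,1)$. The path from the root of $t$ to a position $p$ passes through a sequence of \emph{arguments} $(f,j)$. We write $D_t(p)$ for the product of the numbers $d_{f,j}$ along this path.

\begin{lem}\label{lem:basic}
We have $\pi(t)\geq\pi(t|_p)^{D_t(p)}$. Moreover, assign positive integers to the variables. Let $c(p)$ be $c_f$ if position $p$ of $t$ carries the symbol $f$, and the logarithm of the number assigned to $x$ if it carries the variable $x$. Then, under this assignment,
\[
\max_p D_t(p)\,c(p)\;\leq\;\log P_t\;\leq\;\sum_p D_t(p)\,c(p).
\]
\end{lem}

\begin{proof}
For $a_1,\ldots,a_n\geq 1$ and every $j$, the number $P_f(a_1,\ldots,a_n)$ is at least $2^{c_f}$, at least $a_j^{d_{f,j}}$, and at most $2^{c_f}\prod_i a_i^{d_{f,i}}$. All claims follow by induction on $t$.
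\end{proof}

\paragraph*{Knuth-Bendix orders.}
A Knuth-Bendix order (KBO) \emph{without special symbol} assigns nonnegative real weights to the symbols such that all variables have the same weight $w_0>0$, constants have weight $\geq w_0$, and unary symbols have positive weight. The weight $w(t)$ of a term is the sum over its positions. We need only two properties of the order~\cite{BN98}. If $l\succ r$, then $w(l)\geq w(r)$ and no variable occurs more often in $r$ than in $l$. Conversely, this variable condition and $w(l)>w(r)$ imply $l\succ r$.

\paragraph*{Ordinals and fast-growing complexity.}
Every ordinal $\alpha<\ez$ has a Cantor normal form $\omega^{\alpha_1}+\dots+\omega^{\alpha_n}$ with $\alpha>\alpha_1\geq\dots\geq\alpha_n$. Its \emph{size} is $|\alpha|:=\sum_i(1+|\alpha_i|)$. Its \emph{width} is the maximum of $n$ and the widths of the $\alpha_i$. The natural sum and product satisfy $|\alpha\oplus\beta|=|\alpha|+|\beta|$ and $|\alpha\otimes\beta|\leq|\alpha|\cdot|\beta|$. Let $\omega_0:=1$ and $\omega_{j+1}:=\omega^{\omega_j}$. With $\lambda$ ranging over limit ordinals, the fundamental sequences are
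\[
(\gamma+\omega^{\beta+1})(n):=\gamma+\omega^\beta\cdot(n+1),\qquad
(\gamma+\omega^{\lambda})(n):=\gamma+\omega^{\lambda(n)},\qquad
\ez(n):=\omega_{n+1}.
\]
For strictly increasing $g\colon\N\to\N$, let $F_{g,0}:=g$, $F_{g,\alpha+1}(n):=F_{g,\alpha}^{n+1}(n)$, and $F_{g,\lambda}(n):=F_{g,\lambda(n)}(n)$, where exponents denote iteration. We omit $g$ if it is the successor function. The class $\FL$ consists of the functions computable in time bounded by a finite iterate of some $F_\alpha$ with $\alpha<\ez$. These are the provably total functions of Peano arithmetic. Following~\cite{Sch16},
\[
\FE:=\bigcup_{p\in\FL}\mathrm{DTime}\bigl(F_{\ez}(p(n))\bigr),
\]
and hardness for $\FE$ refers to many-one reductions in $\FL$. We use three known facts.
\begin{itemize}
\item[(F1)] The \emph{Hardy computation} with steps $(\alpha+1,n)\mapsto(\alpha,n+1)$ and $(\lambda,n)\mapsto(\lambda(n),n)$ leads from $(\omega^\alpha,m)$ to $(0,F_\alpha(m))$ (see~\cite{Sch16,HSS14}). Hence it takes at least $F_{\ez}(m)-m$ steps from $(\omega_{m+2},m)$.
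\item[(F2)] If $\ez>\alpha_0>\dots>\alpha_m$, $n\geq1$, and $|\alpha_i|\leq g^i(n)$ for all $i$, then $g^{m+1}(n)\leq F_{g,\ez}(n)$. This follows from the length function theorem of~\cite[Section~3]{Sch14}, applied to the ordinal $\omega^{\ez(n)}>\alpha_0$.
\item[(F3)] The class $\FE$ does not change if $F_{\ez}$ is replaced by $F_{g,\ez}$ for a strictly increasing primitive recursive $g$. For elementary $f$ and $p\in\FL$, there is $p'\in\FL$ with $f(F_{\ez}(p(n)))\leq F_{\ez}(p'(n))$ for all $n$~\cite[Section~4]{Sch16}.
\end{itemize}

\section{Problem definition}\label{sec:problem}

\begin{defi}
Let $\mathcal{C}$ be a class of TRSs. An instance of the \emph{uniform small term reachability problem} for $\mathcal{C}$ consists of a TRS $R\in\mathcal{C}$, a term $s$, and a number $n$. The question is whether there is a term $t$ with $s\too_R t$ and $|t|\leq n$.
\end{defi}

Fixing $R$ gives the problem of~\cite{BG25}. Since membership in $\mathcal{C}$ may be undecidable, we treat it as a promise. An upper bound is an algorithm that is correct on all instances with $R\in\mathcal{C}$, and a lower bound is a reduction that produces only such instances. The encoding of $n$ plays no role: our algorithms use $n$ only for comparisons, and our reductions use $n=1$.

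For length-reducing TRSs, the NP procedure of~\cite{BG25} guesses at most $|s|$ terms of size at most $|s|$. It is still an NP procedure when $R$ is part of the input. The other classes need new arguments.

\section{Term rewriting systems given together with a polynomial order}\label{sec:given}

Fix a polynomial order that shows termination of $R$, and let $d\geq1$ bound the total degrees of the $P_f$. Without size compatibility, the value of a term does not bound the number of its leaves. For example, if $P_c=1$ and $P_f=xy$, then all terms over $f$ and $c$ have value $1$~\cite{BG25}. We therefore use a second measure. It can increase under rewriting, but only slowly.

For a nonzero polynomial $P$, let $\widehat P(y_1,\ldots,y_n)$ be the maximum of $\sum_i\mu_iy_i$ over all monomials $x_1^{\mu_1}\cdots x_n^{\mu_n}$ of $P$. Define $\delta(t):=1$ if $t$ is a variable or a constant, and
\[
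\delta(f(t_1,\ldots,t_n)):=\widehat{P_f}(\delta(t_1),\ldots,\delta(t_n))\qquad\text{for }n\geq1.
\]
Then $\delta(t|_p)\leq\delta(t)\leq d^{|t|}$.

\begin{lem}\label{lem:delta}
If $s\too_R t$, then $\delta(t)\leq d^N\pi(s)^2$.
\end{lem}

\begin{proof}
Consider a step $u\to_R u'$ of the sequence, which replaces $\sigma(l)$ by $\sigma(r)$ at position $p$. Let $y$ be the vector of the numbers $y_x:=\delta(\sigma(x))$. The functions $\widehat{P_f}$ are monotone and subadditive. Since no monomials cancel, $P\mapsto\widehat P$ commutes with composition. By induction on terms $v$, we get
\[
\widehat{P_v}(y)\leq\delta(\sigma(v))\leq\widehat{P_v}(y)+\delta(v).
\]
Substituting $X^{y_x}$ for each $x$ in $P_l>P_r$ and letting the integer $X$ grow shows $\widehat{P_l}(y)\geq\widehat{P_r}(y)$. Hence $\delta(\sigma(r))\leq\delta(\sigma(l))+d^N$.

Increasing the $j$-th argument of $\widehat{P_f}$ by $a\geq0$ increases the result by at most $d_{f,j}\,a$. Therefore $\delta(u')\leq\delta(u)+D_u(p)\,d^N$. A redex has value at least $2$, because $\pi(\sigma(l))>\pi(\sigma(r))\geq1$. So Lemma~\ref{lem:basic} yields $D_u(p)\leq\log\pi(u)\leq\pi(s)$. The claim follows since $\delta(s)\leq d^N$ and there are at most $\pi(s)-1$ steps.
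\end{proof}

\begin{prop}\label{prop:size}
If $s\too_R t$, then $|t|\leq 2N^3d^N\pi(s)^5$.
\end{prop}

\begin{proof}
As in~\cite{CL92,BG25}, the number of steps bounds the depth: every path of $t$ has at most $h:=N\pi(s)$ positions. Call a position $p$ \emph{big} if $\pi(t|_p)\geq2$. The big positions are closed under prefixes. Every indeterminate occurs in a monomial of $P_f$, and a product of numbers $\geq2$ is at least their sum. Thus $P_f(a_1,\ldots,a_n)$ is at least the sum of those $a_i$ that are $\geq2$. By induction, $t$ has at most $\pi(t)$ big positions without a big child. So it has at most $\pi(s)h$ big positions, and at most $N\pi(s)h$ maximal subterms of value $1$.

In a subterm $u$ of value $1$, every symbol is interpreted by a single monomial, which contains all its indeterminates. Hence $u$ has at most $\delta(u)\leq\delta(t)$ leaves, and $|u|\leq\delta(t)h$. Altogether $|t|\leq2N\pi(s)h^2\delta(t)$, and Lemma~\ref{lem:delta} applies.
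\end{proof}

\begin{thm}\label{thm:given}
For every TRS shown terminating with a (linear) polynomial order, the small term reachability problem is in N2ExpTime (NExpTime). If both the TRS and the interpretation are part of the input, with coefficients and exponents in binary, then the problem is N2ExpTime-complete (NExpTime-complete).
\end{thm}

\begin{proof}
Lemma~\ref{lem:basic} gives $\log\pi(s)\leq Nd^N\max_fc_f$. So $\pi(s)$ is at most double-exponential in the input size, and at most exponential if $d=1$. Bounds of the same kind hold for the length of rewrite sequences and, by Proposition~\ref{prop:size}, for the size of their terms. It suffices to guess such a sequence and check it. Hardness holds already for fixed TRSs~\cite[Section~5]{BG25}.
\end{proof}

\section{Term rewriting systems shown terminating with an unknown polynomial order}\label{sec:main}

\subsection{The upper bound}

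Fix $R$, $s$, and a polynomial order that shows termination of $R$. We must bound the length of rewrite sequences in terms of $N$ alone. We first show that arguments of very high degree cannot become deeply nested. This lets us describe reachable terms by nested multisets of bounded depth, and these by ordinals below $\ez$.

Call a function symbol $f$ \emph{heavy} if $c_f\geq1$. Otherwise $c_f=0$, so a term without heavy symbols has value $1$. Put $\Delta:=(2N)!\,N^{2N}$ and $H:=N^2\Delta$. Call an argument $(f,j)$ \emph{steep} if $d_{f,j}>2^\Delta$.

\begin{lem}\label{lem:steep}
If $s\too_R t$, then every path from the root of $t$ to a heavy symbol passes through at most $H$ steep arguments.
\end{lem}

\begin{proof}
Introduce an unknown $y_{f,j}$ for every argument and an unknown $y_f$ for every heavy symbol. There are at most $2N$ unknowns. For a position $p$ of a term $u$ that carries a variable or a heavy symbol, let $L_{u,p}(y)$ be the sum of the $y_{f,j}$ along the path to $p$, plus $y_f$ if $p$ carries the heavy symbol $f$. Define $y^\circ\geq0$ by $y^\circ_{f,j}:=\log d_{f,j}$ and $y^\circ_f:=\log c_f$.

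Let $l\to r$ be a rule and $p$ such a position of $r$. We claim that there is a position $p'$ of $l$ such that $y^\circ$ satisfies
\begin{equation}\label{eq:lp}
L_{r,p}(y)\leq L_{l,p'}(y)+N,
\end{equation}
where $p'$ carries the same variable if $p$ carries a variable, and a heavy symbol otherwise. If $p$ carries the variable $x$, assign $X$ to $x$ and $1$ to all other variables. As $X$ grows, $P_l>P_r$ and Lemma~\ref{lem:basic} give $D_r(p)\leq\sum_{p'}D_l(p')$, where $p'$ ranges over the occurrences of $x$ in $l$. If $p$ carries a heavy symbol, assign $1$ to all variables. This gives $D_r(p)c(p)\leq\sum_{p'}D_l(p')c(p')$, where $p'$ ranges over the heavy positions of $l$. In both cases, choose a largest summand and take logarithms.

Together with $y\geq0$, the chosen inequalities~\eqref{eq:lp} define a pointed polyhedron containing $y^\circ$. Their coefficients are integers of absolute value at most $N$. By Cramer's rule, the vertices have coordinates at most $\Delta$, and the recession cone is generated by vectors with entries in $\{0,\ldots,\Delta\}$. If $(f,j)$ is steep, then $y^\circ_{f,j}>\Delta$, so some generator is positive at this coordinate. Summing at most $N$ generators, we get a vector $y^*$ with entries in $\{0,\ldots,N\Delta\}$ that is positive at all steep arguments and satisfies
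\begin{equation}\label{eq:cone}
L_{r,p}(y^*)\leq L_{l,p'}(y^*)
\end{equation}
for all chosen pairs $p,p'$.

Let the \emph{height} of a term $u$ be the maximum of $L_{u,p}(y^*)$ over its heavy positions, or $0$ if there are none. A step $C[\sigma(l)]\to_R C[\sigma(r)]$ does not increase the height. Indeed, a heavy position of the new term lies in $C$, in $r$, or in some $\sigma(x)$. In the first case it is also a position of the old term. In the other two cases,~\eqref{eq:cone} provides a heavy position of the old term, in $l$ or in a copy of $\sigma(x)$, that contributes at least as much. The height of $s$ is at most $N\cdot N\Delta=H$, and every steep argument contributes at least $1$.
\end{proof}

For a partially ordered set $X$, let $\MS(X)$ be the set of finite multisets over $X$. Here $m\leq m'$ if there is an injection from $m$ to $m'$ that maps every element to one at least as large. Products are ordered componentwise, and different parts of a disjoint union are incomparable. The \emph{norm} $\|x\|$ of an element of a set built with these operations is the largest cardinality of a multiset occurring in $x$.

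For each symbol $f$, write
\[
P_f=\sum_\mu C_{f,\mu}\cdot\prod_{(f,j)\text{ not steep}}x_j^{\mu_j},
\]
where the $C_{f,\mu}$ are nonzero polynomials in the steep arguments of $f$. Let $\Gamma$ be the family of all $C_{f,\mu}$, ordered by equality. It has at most $G:=N(2^\Delta+1)^N$ members, which we view as functions of $N$ arguments by adding dummy arguments. Let $X_0$ be a singleton, and let $X_{h+1}:=\MS(\MS(\Gamma\times X_h^N))$. Define $\val(x):=1$ on $X_0$, and on $X_{h+1}$
\[
\val(x):=\max\Bigl(1,\ \sum_{m\in x}\ \prod_{(C,x_1,\ldots,x_N)\in m}C\bigl(\val(x_1),\ldots,\val(x_N)\bigr)\Bigr).
\]
All factors are at least $1$. So $\val$ is monotone, by induction on $h$.

\begin{lem}\label{lem:repr}
Let $\kappa:=G+N2^\Delta$. If $s\too_R t$, then there is $x\in X_{H+1}$ with $\val(x)=\pi(t)$ and $\|x\|\leq2^{\kappa^{|t|}}$.
\end{lem}

\begin{proof}
Let the \emph{rank} of a term be $0$ if it has no heavy symbol. Otherwise, let it be one plus the largest number of steep arguments on a path to a heavy symbol. By Lemma~\ref{lem:steep}, $t$ has rank at most $H+1$. We represent every term $u$ of rank at most $h$ in $X_h$, by induction on $u$. For $h>0$ the representing multiset will be nonempty.

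If $h=0$, then $\pi(u)=1$ and there is nothing to do. Let $h>0$. A variable is represented by $\{\emptyset\}$. If $u=f(u_1,\ldots,u_n)$, then the $u_j$ at steep arguments have rank at most $h-1$ and are represented in $X_{h-1}$. The other $u_j$ are represented in $X_h$, i.e., as sums of products. Substituting these into the above expression for $P_f$ and multiplying out gives a representation of $u$. Suppose the representations of the $u_j$ have norm at most $\nu$, where $\nu\geq2$. Then the result has at most $G\nu^{N2^\Delta}$ summands, each with at most $1+N2^\Delta\nu$ factors. So its norm is at most $\nu^\kappa$.
\end{proof}

To pass to ordinals, write $\alpha<\ez$ as $\sum_i\omega^{\sum_k\omega^{\alpha_{ik}}}$ with all sums in Cantor normal form, and put
\[
Q(\alpha):=\bigsqcup_i\prod_k\MS(Q(\alpha_{ik})).
\]
Thus $Q(0)$ is empty and $Q(1)$ is a singleton. Up to isomorphisms that preserve norms, we have $Q(\alpha\oplus\beta)=Q(\alpha)\sqcup Q(\beta)$, $Q(\alpha\otimes\beta)=Q(\alpha)\times Q(\beta)$, and $Q(\omega^{\omega^\alpha})=\MS(Q(\alpha))$. The next lemma is a version of the residual construction of~\cite{Sim88,SS11}.

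\begin{lem}\label{lem:res}
There is a primitive recursive function $g_0$ with the following property. If $a\in Q(\alpha)$ and $|\alpha|,\|a\|\leq n$, then there are an ordinal $\alpha/a<\alpha$ of size at most $g_0(n)$ and a map
\[
\iota\colon\{x\in Q(\alpha)\mid a\not\leq x\}\to Q(\alpha/a)
\]
that does not increase norms and such that $\iota(x)\leq\iota(x')$ implies $x\leq x'$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. Let $a=(m_1,\ldots,m_r)$ lie in the part $\prod_k\MS(Q(\gamma_k))$, which belongs to the summand $\mu=\bigotimes_k\omega^{\omega^{\gamma_k}}$ of $\alpha$. On the other parts, $\iota$ is the identity. Let $x=(x_1,\ldots,x_r)$ lie in this part with $a\not\leq x$, and choose $k$ with $m_k\not\leq x_k$. There is $b\in m_k$ such that the number $j$ of elements of $x_k$ that are $\geq b$ is smaller than the cardinality of $m_k$. Otherwise, an injection witnessing $m_k\leq x_k$ could be chosen greedily. List these $j$ elements as a tuple, map the other elements of $x_k$ to $Q(\gamma_k/b)$ by induction, and keep the other components of $x$. This gives an element $\iota(x)$ of $Q(\mu_{k,b,j})$, where
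\[
\mu_{k,b,j}:=\gamma_k^{\otimes j}\otimes\omega^{\omega^{\gamma_k/b}}\otimes\bigotimes_{k'\neq k}\omega^{\omega^{\gamma_{k'}}}.
\]
Let $\alpha/a$ arise from $\alpha$ by replacing, in the natural sum of its summands, $\mu$ with the natural sum of all $\mu_{k,b,j}$. Comparable images from this part have the same triple $(k,b,j)$, and the injections for the tuple and for the remaining elements can be combined. So $\iota$ has the required properties.

The ordinals below $\omega^{\omega^{\gamma_k}}$ include $\gamma_k$ and $\omega^{\omega^{\gamma_k/b}}$, and they are closed under $\otimes$. Hence $\mu_{k,b,j}<\mu$. The ordinals below $\mu$ are closed under $\oplus$, so $\alpha/a<\alpha$. Finally, we have added at most $n^3$ products of at most $2n$ factors each. Thus $|\alpha/a|$ is bounded by an elementary function of $n$ and the sizes of the $\gamma_k/b$. Since the recursion has depth at most $n$, this gives a primitive recursive bound.
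\end{proof}

\begin{lem}\label{lem:upper}
The uniform small term reachability problem for TRSs shown terminating with a polynomial order is in $\FE$.
\end{lem}

\begin{proof}
Let $s=t_0\to_R\dots\to_R t_m$ be a longest rewrite sequence from $s$. As $|t_i|\leq N^{i+1}$, Lemma~\ref{lem:repr} yields $x_0,\ldots,x_m\in X_{H+1}$ with $\|x_i\|\leq\nu_i:=2^{\kappa^{N^{i+1}}}$. Their values decrease strictly and $\val$ is monotone, so $x_i\not\leq x_j$ for $i<j$. We have $X_{H+1}=Q(\alpha_0)$ for an ordinal $\alpha_0$ whose size is bounded by a primitive recursive function of $N$.

Fix a strictly increasing primitive recursive $g$ with $g(n)\geq\max(g_0(n),2^{n^n})$. Let $n_0\geq\max(N,\nu_0,|\alpha_0|)$ be given by a primitive recursive function of the input length. Since $\nu_{i+1}=2^{(\log\nu_i)^N}$, we have $\nu_i\leq g^i(n_0)$. Put $\alpha_1:=\alpha_0/x_0$ and replace $x_1,\ldots,x_m$ by their images under $\iota$. Again no element is below a later one, and the norms have not increased. Repeating this step gives $\alpha_0>\dots>\alpha_m$ with $|\alpha_i|\leq g^i(n_0)$. By (F2), $g^{m+1}(n_0)\leq F_{g,\ez}(n_0)$.

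The algorithm enumerates all rewrite sequences from $s$ and does not need to know the order. Apart from reading the input, this takes time $N^{O((m+1)^2)}$, which is at most $g^{m+1}(n_0)$ if $n_0$ is chosen large enough. Now apply (F3).
\end{proof}

\subsection{The lower bound}

Let $\M$ be a deterministic two-counter machine. A transition changes the state and either increments a counter, decrements a nonzero counter, or checks that a counter is zero. At most one transition is enabled in each configuration. The machine starts in state $q_0$ with both counters zero, and it accepts if it reaches the state $\acc$, which has no transitions. We assume that $\M$ \emph{halts}, after $T$ steps. We add a \emph{clock} as counter number $0$, which every transition increments.

The idea is as follows. Our TRS runs $\M$ with counters whose capacity is given by the depth of a complete binary tree $w$. If the clock overflows, the TRS gains one leaf and restarts $\M$. Once it has gained as many leaves as $w$ has, it doubles $w$ and pays for this by one step of a Hardy computation. So $w$ can grow for a very long time. On the other hand, $\M$ halts before any overflow once $w$ is large. The polynomials therefore have to imitate the order on ordinals only up to a threshold, and above it they can use the fact that $\M$ halts. They depend on the whole run of $\M$, but the reduction need not compute them.

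\paragraph*{The rewrite system.}
Fix $k\geq2$. We use a constant $\e$, binary symbols $\pr{\cdot}{\cdot}$, $\fuel$, $\heap$, and ternary symbols $a_1,\ldots,a_k$, with the \emph{data rules}
\[
\begin{array}{r@{\;}c@{\;}l@{\qquad}r@{\;}c@{\;}l}
\fuel(\pr uv,y)&\to&\fuel(u,\fuel(v,y)), & a_j(\pr uv,x,y)&\to&a_j(u,x,a_j(v,x,y)),\\
\heap(u,\heap(v,y))&\to&\heap(\pr uv,y), & a_j(\pr uv,x,y)&\to&a_j(u,x,y),\\
&&& a_j(u,x,\e)&\to&\e.
\end{array}
\]
Let $W_0:=\e$ and $W_{i+1}:=\pr{W_i}{W_i}$. For $1\leq n\leq2^i$, the term $a_j(W_i,x,y)$ rewrites to the $n$-fold application of $a_j(\e,x,\cdot)$ to $y$.

An ordinal $\alpha<\omega_j$ is encoded by $\code{0}_j:=\e$ and $\code{\gamma+\omega^\beta}_j:=a_j(\e,\code{\beta}_{j-1},\code{\gamma}_j)$, where $\omega^\beta$ is the last summand of the Cantor normal form. Define terms $\Omega_0(w):=\e$ and $\Omega_j(w):=a_j(w,\Omega_{j-1}(w),\e)$. By induction on $j$, the data rules give
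\begin{equation}\label{eq:gen}
\Omega_j(W_i)\too\code{\alpha}_j\qquad\text{for all $\alpha<\omega_j$ of width at most $2^i$.}
\end{equation}

A counter with \emph{capacity} $i+1$ and content $n\leq i+1$ is encoded by the two terms $(W_{i+1-n},V_{i,n})$, where $V_{i,0}:=W_i$ and $V_{i,n+1}:=\pr{W_{i-n}}{V_{i,n}}$. Increment, decrement, and zero test are expressed by the patterns
\[
(\pr xx,y)\Rightarrow(x,\pr xy),\qquad
(x,\pr xy)\Rightarrow(\pr xx,y),\qquad
(\pr xx,x)\Rightarrow(\pr xx,x).
\]
They apply to such a code iff $n\leq i$, $n\geq1$, and $n=0$, respectively, and have the intended effect.

The \emph{control symbols} are the states of $\M$ and a new symbol $\back$. They have nine arguments: the three counters $\bar c=(u_0,v_0,u_1,v_1,u_2,v_2)$, a budget $b$ for overflows, the gained leaves $z$, and an ordinal $o$. There is also a ternary symbol $\ord$. We abbreviate
\[
Z(w):=(\pr ww,w,\pr ww,w,\pr ww,w),\qquad
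\start(w,o):=q_0(Z(w),\fuel(w,\e),\e,o).
\]
Besides the data rules, the TRS $R_{\M,k}$ has the following rules.
\begin{itemize}
\item[(R1)] $q(\bar c,b,z,o)\to q'(\bar c\,',b,z,o)$ for each transition from $q$ to $q'$. Here $\bar c,\bar c\,'$ contain the increment pattern for the clock and the pattern of the transition for its counter, with disjoint variables. The remaining counter is unchanged.
\item[(R2)] $q(\bar c,\fuel(x,b),z,o)\to\back(\bar c,b,\heap(\e,z),o)$ for each state $q$, where $\bar c=(\e,v_0,u_1,v_1,u_2,v_2)$.
\item[(R3)] $\back(\bar c,b,z,o)\to\back(\bar c\,',b,z,o)$, where one of the three counters is decremented and the others are unchanged.
\item[(R4)] $\back(Z(w),b,z,o)\to q_0(Z(w),b,z,o)$.
\item[(R5)] $\back(Z(w),b,\heap(w,z),o)\to\ord(\pr ww,\Omega_k(\pr ww),o)$.
\item[(R6)] $\ord(w,L,L)\to\start(w,L')$, where either $L=a_k(\e,\e,y)$ and $L'=y$, or, for some $2\leq j\leq k$,
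\[
L=C_j[a_j(\e,a_{j-1}(\e,\e,x),y)]\quad\text{and}\quad L'=C_j[a_j(w,x,y)].
\]
The contexts are $C_k:=\Box$ and $C_j:=C_{j+1}[a_{j+1}(\e,\Box,y_{j+1})]$.
\item[(R7)] $\acc(x_1,\ldots,x_9)\to\e$.
\item[(R8)] $f(x_1,\ldots,x_n)\to\#_1(\#_0)$ for each symbol $f$ introduced so far, including $\e$, except $\pr{\cdot}{\cdot}$. Here $\#_1$ and $\#_0$ are new.
\end{itemize}

The rules (R8) adapt a device from~\cite{BG25} and make $R_{\M,k}$ confluent. To see this, let $\tilde t$ arise from $t$ by applying (R8) at all outermost positions where this is possible. Then $t\too\tilde t$. Each side of each rule is $\#_1(\#_0)$ or has a root to which (R8) applies. Hence $t\to t'$ implies $\tilde t=\tilde{t'}$, and all reducts of $t$ rewrite to $\tilde t$.

\begin{lem}\label{lem:sim}
Let $T\leq F_{\ez}(m)$ and $k=m+3$. Then $\start(W_m,\code{\omega_{m+2}}_k)$ rewrites with $R_{\M,k}$ to a term of size $1$ iff $\M$ accepts.
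\end{lem}

\begin{proof}
Suppose that $\M$ accepts. Consider a term $\start(W_i,\code{\alpha}_k)$, where $(\alpha,n)$ is reached from $(\omega_{m+2},m)$ in $i-m$ Hardy steps. If $T\leq i+1$, then the capacity suffices to simulate the whole run with (R1), and (R7) yields $\e$.

Otherwise $i<F_{\ez}(m)$, so $\alpha>0$ by (F1). We show how to get to the corresponding term for $i+1$. First split $\fuel(W_i,\e)$ into $2^i$ nested $\fuel$ symbols. After $i+1$ steps with (R1), the first argument is $\e$. So we can apply (R2), empty the counters with (R3), and restart with (R4). After the $2^i$-th use of (R2), the eighth argument rewrites to $\heap(W_i,\e)$. We then use (R5) instead of (R4) and obtain $\ord(W_{i+1},\Omega_k(W_{i+1}),\code{\alpha}_k)$.

We have $n\leq i$, and each Hardy step so far has increased the width by at most $i$. So $\alpha$ has width at most $1+i^2\leq2^{i+1}$. By~\eqref{eq:gen}, the second argument rewrites to $\code{\alpha}_k$, and a rule (R6) applies. If $\alpha$ is a successor, it produces the code of the predecessor. If $\alpha$ is a limit, we expand the new subterm $a_j(W_{i+1},\cdot,\cdot)$ to $n+1\leq2^{i+1}$ copies and get $\code{\alpha(n)}_k$. This completes the step from $i$ to $i+1$. Hence we eventually have $T\leq i+1$.

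For the converse, read $\#_1(\#_0)$ as $\e$ inside the counter arguments and inside the first argument of $\ord$. This identification preserves matches of the counter patterns. By induction on the rewrite sequence, every reachable term other than $\e$ and $\#_1(\#_0)$ has one of three forms:
\begin{itemize}
\item its root is a state, and together with three counter codes of equal capacity it describes a configuration of the run of $\M$;
\item its root is $\back$, with three counter codes of equal capacity;
\item its root is $\ord$, and its first argument is some $W_i$.
\end{itemize}
So the only term of size $1$ that can be reached is $\e$. This requires (R7) at the root, and hence $\acc$ occurs in the run of $\M$.
\end{proof}

\paragraph*{The polynomial order.}
We interpret the data symbols by
\[
P_\e=3,\quad P_{\pr{\cdot}{\cdot}}=x+y,\quad P_\fuel=2x^2+y,\quad P_\heap=x+y+1,\quad P_{a_j}(u,x,y)=2u^2x^{d_j}+y.
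\]
The exponents $d_j\geq1$ are chosen later. The data rules are oriented for every choice.

The three counter patterns now act linearly on the values $(u,v)$ of the two terms, and they preserve $u+v$. Increment maps $(u,v)$ to $(u/2,v+u/2)$. Decrement maps it to $(2u,v-u)$ and implies the \emph{guard} $v\geq u$. The zero test is the identity and implies the guard $u=2v$. Let
\[
S:=\{(u_0,v_0,u_1,v_1,u_2,v_2)\in\mathbb{R}_{\geq0}^6\mid u_0+v_0+u_1+v_1+u_2+v_2=1\}.
\]
For a transition $\tau$, let $S_\tau\subseteq S$ be the compact set given by its guard, with $S_\tau=S$ for increments. Its rule (R1) induces a linear map $A_\tau\colon S_\tau\to S$ that halves $u_0$.

Represent a counter content $n$ by $\frac19(2^{1-n},3-2^{1-n})$. This pair satisfies the guard of the zero test iff $n=0$, and that of decrement iff $n\geq1$. The run of $\M$, with states $q(0),\ldots,q(T)$, thus gives rational points $\xi_0,\ldots,\xi_T\in S$. Their coordinates $u_0$ are positive and distinct. Since $\M$ is deterministic, every transition $\tau$ from $q$ to $q'$ satisfies:
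\begin{equation}\label{eq:closed}
\text{if $q(t)=q$ and $\xi_t\in S_\tau$, then $t<T$, $q(t+1)=q'$, and $A_\tau\xi_t=\xi_{t+1}$.}
\end{equation}
The next lemma gives a polynomial certificate that the run stays away from $u_0=0$.

\begin{lem}\label{lem:phi}
There are polynomials $\varphi_q$ with rational coefficients, one for each state, that are divisible by $u_0$ and satisfy $\varphi_{q_0}(\xi_0)=-1$ and $\varphi_q(\xi)\geq\varphi_{q'}(A_\tau\xi)$ for all transitions $\tau$ from $q$ to $q'$ and all $\xi\in S_\tau$.
\end{lem}

\begin{proof}
Let $G_q(\xi):=\prod_{t:\,q(t)=q}\|\xi-\xi_t\|_2^2$. Near a zero $\xi_t\in S_\tau$ of $G_q$, the function $G_q(\xi)$ is at least a positive multiple of $\|\xi-\xi_t\|_2^2$. By~\eqref{eq:closed}, $G_{q'}(A_\tau\xi)$ is at most a multiple of it. By compactness, there is an integer $r\geq1$ with
\[
G_{q'}(A_\tau\xi)\leq2^{r-1}G_q(\xi)\qquad\text{for all $\tau$ and all $\xi\in S_\tau$.}
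\]
By interpolation, choose a rational polynomial $\eta(u)$ that is divisible by $u^r$ and has the value $-1-t$ at the coordinate $u_0$ of $\xi_t$, for $0\leq t\leq T$. Put $\varphi_q:=Ku_0^rG_q+\eta(u_0)$, where $K$ is a positive integer. With the polynomial $\eta^*(u):=(\eta(u)-\eta(u/2))/u^r$, we obtain on $S_\tau$
\[
\varphi_q(\xi)-\varphi_{q'}(A_\tau\xi)\geq u_0^r\Bigl(\frac K2G_q(\xi)+\eta^*(u_0)\Bigr).
\]
By~\eqref{eq:closed}, $\eta^*(u_0)>0$ at every zero of $G_q$ in $S_\tau$. So $G_q$ is bounded away from zero on the compact subset of $S_\tau$ where $\eta^*(u_0)\leq0$. Hence the right-hand side is nonnegative for large $K$.
\end{proof}

We now define two families of polynomials, $\rho_q$ and $\Psi_q$, in the first eight arguments $\bar c,b,z$ of the control symbols $q$. For a term $t=q(t_1,\ldots,t_9)$, we write $\rho(t)$ for $\rho_q(P_{t_1},\ldots,P_{t_8})$, and likewise $\Psi(t)$. For the terms in our rules, these polynomials do not involve the exponents $d_j$. Let $I$ be the sum of the six counter arguments, let $J:=3b+z$, and put
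\[
\rho_q:=IJ+u_0\quad\text{for states }q,\qquad \rho_\back:=IJ+I+v_0+v_1+v_2.
\]
The rules (R1)--(R4) preserve $I$. Rule (R2) decreases $J$ by $6x^2-4\geq2$, and the other three preserve it. Moreover, (R1) decreases $u_0$ and (R3) decreases some $v_i$. It follows that
\begin{equation}\label{eq:rho}
\rho(l)>\rho(r)\qquad\text{for the rules (R1)--(R4) and all assignments.}
\end{equation}
For the rules (R1)--(R5), $\rho(l)$ is at least as large as every variable of $l$ other than $o$. The polynomial $\rho^*(w):=\rho(\start(w,o))$ has degree $3$.

The second family also pays for the doubling of $w$, but only above a threshold.

\begin{lem}\label{lem:psi}
There are polynomials $\Psi_q$ with coefficients in $\N$ and an integer $\theta\geq1$ such that $\psi(w):=\Psi(\start(w,o))\geq w$ and the following holds for all assignments.
\begin{itemize}
\item[(a)] For the rules $l\to r$ in (R1)--(R4), we have $\Psi(l)\geq\Psi(r)$ or $\Psi(r)\leq\theta$.
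\item[(b)] For the left-hand side $l$ of (R5), we have $\Psi(l)>\psi(2w)$ or $\psi(2w)\leq\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\varphi_\back:=-1$, and let $E\geq7$ bound the degrees of all $\varphi_q$. Then $I^E\varphi_q(\bar c/I)$ is a homogeneous polynomial of degree $E$ in $\bar c$. Every monomial of this degree occurs in $I^E$. So for a large integer $K_1\geq1$, all coefficients of
\[
\Psi_q:=I^E\bigl(K_1+\varphi_q(\bar c/I)\bigr)+K_2\,z\,I^{E-1}+\rho_q^2,\qquad\text{where }K_2:=9\cdot2^EK_1,
\]
are nonnegative. Clearly $\psi(w)\geq w$. We show that the first alternatives in (a) and (b) fail for only finitely many assignments to the variables other than $o$. The lemma then follows by multiplying all $\Psi_q$ by a common denominator and choosing $\theta$ large.

The rules (R1), (R3), and (R4) preserve $I$ and $z$, and they decrease $\rho$. They do not increase $\varphi$, by Lemma~\ref{lem:phi} and because $\bar c/I=\xi_0$ in (R4). So $\Psi(l)\geq\Psi(r)$ always holds for them.

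For (R2), choose $K_3$ with $|\varphi_q|\leq K_3u_0$ on $S$ for all states $q$. The first argument has value $3$, so $\varphi_q(\bar c/I)\geq-3K_3/I$. The eighth argument grows by $4$. With~\eqref{eq:rho} we get
\[
\Psi(l)-\Psi(r)\geq I^{E-1}(I-3K_3-4K_2)+\rho(l).
\]
The first summand is bounded from below. So the difference can be negative only if $\rho(l)$ is below a constant, which leaves finitely many assignments.

In (R5) we have $I=9w$, and the eighth argument is at least $w$. Hence
\[
\Psi(l)\geq K_2w(9w)^{E-1}+\rho(l)=K_1(18w)^E+\rho(l).
\]
On the other hand, $\psi(2w)=(K_1-1)(18w)^E+O(w^{E-1})$, because $\varphi_{q_0}(\xi_0)=-1$ and $(\rho^*)^2$ has degree $6<E$. So $\Psi(l)-\psi(2w)$ is again at least $\rho(l)$ minus a constant.
\end{proof}

Next we choose the exponents $d_j$ such that the ordinal steps are decreasing below the threshold. Let $B_0:=3$. For $j=1,\ldots,k$ in turn, choose $d_j$ and define $B_j$ by
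\begin{equation}\label{eq:dj}
(1+1/B_{j-1})^{d_j}\geq\theta^2,\qquad B_j:=2\theta^2B_{j-1}^{d_j}+3.
\end{equation}
The polynomial $Y(w):=P_{\Omega_k(w)}$ is strictly increasing, with $Y(w)\geq w$ and $Y(\theta)=B_k$.

\begin{lem}\label{lem:ord}
Consider a rule (R6) and an assignment with $w\leq\theta$ and $P_L\leq B_k$. Then $P_L>P_{L'}$.
\end{lem}

\begin{proof}
This is clear if $L'=y$. In the other case, note that $x'>B_{i-1}$ implies $P_{a_i}(3,x',y)>18\theta^2B_{i-1}^{d_i}>B_i$, by~\eqref{eq:dj}. Descending through $L$, we conclude from $P_L\leq B_k$ that the value $x'$ of $a_{j-1}(\e,\e,x)$ satisfies $x+1\leq x'\leq B_{j-1}$. By~\eqref{eq:dj} again,
\[
18(x')^{d_j}\geq18(x+1)^{d_j}\geq18\theta^2x^{d_j}>2w^2x^{d_j}.
\]
So the subterm in the hole of $C_j$ decreases, and hence so does the whole term.
\end{proof}

To combine the two regions, we use polynomials that are negligible up to a threshold and steep beyond it.

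\begin{lem}\label{lem:cut}
Let $B\geq1$ be an integer and $U$ a univariate polynomial with nonnegative coefficients. For large $n$, the polynomial $h(x):=(x/B)^n$ is at most $1$ on $[0,B]$ and satisfies $h(x)\geq h(x-1)+U(x)$ for all integers $x>B$.
\end{lem}

\begin{proof}
Let $y:=(x-1)/B\geq1$. Then $h(x)-h(x-1)\geq(n/B)\,y^{n-1}$ by convexity. Since $x\leq(B+1)y$, we also have $U(x)\leq U(B+1)\,y^{\deg U}$.
\end{proof}

\begin{lem}\label{lem:term}
If $\M$ halts, then termination of $R_{\M,k}$ can be shown with a size compatible polynomial order.
\end{lem}

\begin{proof}
Let $\Lambda:=2\rho^*(\theta)+1$. Choose a polynomial $U$ with coefficients in $\N$ such that $U(\mu)>\Lambda P_{L'}+2\rho^*(w)$ for all rules (R6) and all assignments with values at most $\mu$. Let $h_2$ be given by Lemma~\ref{lem:cut} for $B_k$ and $U$. Then let $h_1$ be given by the same lemma for $\theta$ and the polynomial $2h_2(Y(x))$. For the control symbols $q$ and for $\ord$, put
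\begin{align*}
P_q(\bar c,b,z,o)&:=\Lambda o+2\rho_q+h_1(\Psi_q),\\
P_\ord(w,x,o)&:=\Lambda o+h_2(x)+h_2(Y(w))+h_1(\psi(w)).
\end{align*}
These polynomials have nonnegative rational coefficients and depend on all their arguments. We check that they orient (R1)--(R6).
\begin{itemize}
\item In (R1)--(R4), $o$ is unchanged and $2\rho$ decreases by at least $2$. By Lemma~\ref{lem:psi}(a), $h_1(\Psi)$ increases by at most $1$.
\item For (R5), we must show
\[
2\rho(l)+h_1(\Psi(l))>2h_2(Y(2w))+h_1(\psi(2w)).
\]
If $\psi(2w)\leq\theta$, then $2w\leq\theta$ and $Y(2w)\leq B_k$. So the right-hand side is at most $3<2\rho(l)$. Otherwise, Lemma~\ref{lem:psi}(b) shows that the integer $x:=\Psi(l)$ satisfies $x>\theta$ and $x-1\geq\psi(2w)\geq2w$. Then $h_1(x)\geq h_1(x-1)+2h_2(Y(x))$, which is at least the right-hand side.
\item In (R6), the summand $h_1(\psi(w))$ occurs on both sides. So we must show
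\[
\Lambda P_L+h_2(P_L)+h_2(Y(w))>\Lambda P_{L'}+2\rho^*(w).
\]
Let $\mu:=\max(P_L,Y(w))$. If $\mu\leq B_k$, then $w\leq\theta$, and the claim follows from Lemma~\ref{lem:ord} and the choice of $\Lambda$. If $\mu>B_k$, then $h_2(\mu)\geq U(\mu)$. This exceeds the right-hand side, because all variables of the rule have values at most $\mu$.
\end{itemize}
Now multiply all $P_q$ and $P_\ord$ by a common denominator of their coefficients. In (R1)--(R6), these symbols occur at the roots of both sides and nowhere else, so these rules stay oriented. Rule (R7) is oriented since $\Lambda>3$. Finally, put $P_{\#_0}:=2$ and $P_{\#_1}:=x$. This orients (R8), whose left-hand sides always evaluate to at least $3$. Both constants are mapped to numbers $\geq2$.
\end{proof}

\begin{thm}\label{thm:main}
The uniform small term reachability problem for TRSs shown terminating with a polynomial order is $\FE$-complete. Hardness holds already for confluent TRSs, size compatible orders, and $n=1$.
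\end{thm}

\begin{proof}
Membership is Lemma~\ref{lem:upper}. Let $\Pi$ be decided by a deterministic Turing machine in time $F_{\ez}(p(|x|))$ on input $x$, where $p\in\FL$. Minsky's simulation~\cite{Min67} has elementary overhead. So from $x$ we can construct, in elementary time, a two-counter machine $\M$ that halts after a number $T$ of steps elementary in $F_{\ez}(p(|x|))$ and $|x|$, and that accepts iff $x\in\Pi$. By (F3), a number $m$ with $T\leq F_{\ez}(m)$ can be computed from $x$ in $\FL$. We output $R_{\M,m+3}$, the start term of Lemma~\ref{lem:sim}, and $n=1$. The TRS is confluent, it satisfies the promise by Lemma~\ref{lem:term}, and the reduction is correct by Lemma~\ref{lem:sim}.
\end{proof}

\section{Term rewriting systems shown terminating with an unknown linear polynomial order or Knuth-Bendix order}\label{sec:lin}

These orders are described by $O(N)$ numbers. For the \emph{upper bounds}, we replace these numbers by a small real solution of the constraints that they satisfy.

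\begin{lem}\label{lem:linup}
The uniform small term reachability problem is in N2ExpTime for TRSs shown terminating with a linear polynomial order, and in ExpSpace for TRSs shown terminating with a KBO without special symbol.
\end{lem}

\begin{proof}
In the linear case, regard the coefficients of $P_f=a_{f,0}+\sum_ja_{f,j}x_j$ as real unknowns. Require $a_{f,j}\geq1$ for $j\geq1$, $a_{f,0}\geq0$, and $a_{f,0}\geq1$ for constants. For each rule $l\to r$, require $\pi(l)\geq\pi(r)+1$, and that every variable has at least as large a coefficient in $P_l$ as in $P_r$. A linear order that shows termination of $R$ satisfies these conditions. They are $O(N)$ weak polynomial inequalities of degree at most $N$ in at most $2N$ unknowns, with integer coefficients of absolute value at most $N$. A solvable system of weak inequalities of degree $d\geq2$ in $k$ unknowns, with integer coefficients of bit size $\tau$, has a real solution of norm at most $2^{\tau d^{O(k)}}$~\cite{BR10}. So ours has a solution with entries at most $2^{N^{O(N)}}$.

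Compute $\pi$ with this solution. Then $\pi(s)\leq2^{N^{O(N)}}$, and the value of any term is at least the number of its leaves. We have $P_l\geq P_r+1$ for all real arguments $\geq1$, and contexts do not shrink differences. So every step decreases the value by at least $1$. Thus the number of steps, the number of leaves, and the depth are all at most double-exponential, and so is the size. We can therefore guess and check a rewrite sequence in N2ExpTime.

For a KBO, scale the weights such that $w_0$ and the weights of unary symbols are at least $1$. These conditions, together with nonnegativity, $w(c)\geq w_0$ for constants, and $w(l)\geq w(r)$ for all rules, form a solvable system of linear inequalities. By Cramer's rule, it has a solution with entries at most $2^{O(N\log N)}$. For these weights, every term weighs at least $w_0$, so by the variable condition rewriting does not increase the weight. At least half of the positions of a term have arity at most $1$. Hence $s\too_R t$ implies $|t|\leq2w(t)\leq2w(s)$, which is at most exponential. We guess a rewrite sequence, store only the current term, and apply Savitch's theorem.
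\end{proof}

For the \emph{lower bounds}, we use extra rules to compress the start term.

\begin{lem}\label{lem:abbr}
Let a TRS $R$ and a term $s$ be given, where iterated unary symbols $f^m$ in $s$ are written with $m$ in binary. In polynomial time one can construct a TRS $R'$ and an ordinary term $s'$ such that $s'$ reaches a term of size $1$ with $R'$ iff $s$ does so with $R$. The construction preserves confluence, as well as termination by a (size compatible) linear polynomial order or by a KBO without special symbol.
\end{lem}

\begin{proof}
For each such $f$, put $f_0:=f$ and add unary symbols $f_1,f_2,\ldots$, as many as the exponents have bits, with the rules $f_{j+1}(x)\to f_j(f_j(x))$. Obtain $s'$ by writing $f^m$ as the composition of the $f_j$ given by the bits of $m$. Let $\bar t$ arise from $t$ by replacing each $f_j$ with $f^{2^j}$. Then $t\too_{R'}\bar t$, and $t\to_{R'}u$ implies $\bar t=\bar u$ or $\bar t\to_R\bar u$. Terms of size $1$ are not changed by this replacement. This proves the equivalence and the claim on confluence. The new rules are oriented by $P_{f_{j+1}}(x):=P_{f_j}(P_{f_j}(x))+1$ and by $w(f_{j+1}):=2w(f_j)+1$, respectively.
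\end{proof}

\begin{thm}\label{thm:lin}
The uniform small term reachability problem is N2ExpTime-complete for TRSs shown terminating with a linear polynomial order. It is ExpSpace-complete for TRSs shown terminating with a KBO without special symbol. Hardness holds under polynomial-time reductions, already for confluent TRSs and $n=1$.
\end{thm}

\begin{proof}
The upper bounds are Lemma~\ref{lem:linup}. For every language $\Pi'$ in NExpTime, Baader and Giesl~\cite[Section~5]{BG25} construct a confluent TRS with a size compatible linear order, and a polynomial $p$, such that $a_1\ldots a_\ell\in\Pi'$ iff
\[
d_1^{p(\ell)}\bigl(b(q_0(a_1\ldots a_\ell\,d_2^{p(\ell)}(b(\#)),\ d_3^{p(\ell)}(f(\#))))\bigr)
\]
reaches a term of size $1$. For $\Pi'$ in PSpace, they do the same with a KBO without special symbol, polynomials $p,q$, and the term $1\,0^{q(\ell)}b^{p(\ell)}q_0\,a_1\ldots a_\ell\,b^{p(\ell)-\ell}(\#)$~\cite[Section~6]{BG25}. In both terms, which we quote in their notation, the letters $a_i$ and all iterated symbols are unary.

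Now let $\Pi$ be in N2ExpTime (ExpSpace). For a suitable polynomial $m$, the padded language $\Pi':=\{x\,\$^{2^{m(|x|)}}\mid x\in\Pi\}$ is in NExpTime (PSpace). With binary exponents, the start term for a padded word can be written down in time polynomial in $|x|$. Lemma~\ref{lem:abbr} completes the reduction.
\end{proof}

\section{Conclusion}

The two hypotheses in the theorem of Baader and Giesl play different roles. Size compatibility can be dropped at no cost. The TRS can also be made part of the input at no cost, as long as its polynomial interpretation comes with it. If only the existence of an interpretation is known, then the problem is $\FE$-complete. The upper bound is obtained by exhaustive search, so the result is also one about derivation lengths. For polynomially terminating TRSs, these are bounded by a computable function of the size of the system and the start term, but by no function that is provably total in Peano arithmetic.

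Our lower bound uses rules that are not left-linear, and polynomials whose degrees grow with the run of the simulated machine. We do not know the exact complexity of the uniform problem for left-linear TRSs, or for polynomials of a fixed degree greater than one.

\end{document}
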